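\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Heisenberg Scaling of the Quantum Fisher Information of an Open and
Noisy System in the Steady State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quantum Fisher information (QFI) per particle in the steady
state of $N$ qubits, each dephased with strength $\gamma$ and reset at rate
$r$. The values reported for two qubits exceed the shot-noise limit $1$ by at
most about two percent, and the infinite-range Ising model with local decay
reaches $2$. We prove that for every $r>0$ and $\gamma\ge0$ there is an explicit
time-independent two-body Hamiltonian for which the QFI per particle grows
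linearly in $N$. This is Heisenberg scaling, the fastest possible growth, and it
certifies that a finite fraction of the qubits are entangled together. The
result holds for every non-unital single-qubit noise and for no unital one.
With only $\sigma_z\sigma_z$ couplings and longitudinal fields, the QFI per
particle can still grow as $N^{1/5}$. We also bound the QFI from above for
arbitrary Hamiltonians. The bound shows that Heisenberg scaling requires a total
coupling strength of at least order $rN^2$.
\end{abstract}
\maketitle

\section{Introduction}
The quantum Fisher information (QFI) fixes the precision with which a state can
reveal a rotation angle, and it also witnesses entanglement. A QFI per particle
above the \textit{shot-noise limit} $1$ excludes separability \cite{Pezze}, and
a value above $k$ requires more than $k$ particles to be entangled together
\cite{Hyllus,Toth}. For $N$ qubits the largest possible value is $N$. Growth
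proportional to $N$ is called \textit{Heisenberg scaling}.

Local noise works against such states. Hartmann, D\"ur and Briegel showed that
some entanglement survives in the steady state if interacting particles are
individually reset at random times \cite{Hartmann}. For two qubits with Ising
coupling and dephasing, Altintas found QFI per particle $1.00226$ and $1.02124$
at two parameter points, observed that the reset rate had to exceed the
dephasing rate, and asked about more qubits and other channels \cite{Altintas}.
A sequel treated a second channel, again with two qubits and values slightly
above $1$ \cite{Altintas2}. Steady-state squeezing also occurs in the
infinite-range transverse-field Ising model with independent decay \cite{Lee}.
For this model Paz et al.\ found that the QFI per particle is at most $2$, with
equality at the phase transition \cite{Paz}. This is the largest value we know
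of for a static spin Hamiltonian with the same local noise on every qubit.

Stronger entanglement has been obtained from additional resources. These include
engineered collective dissipation \cite{DallaTorre,Groszkowski,Chu} and
auxiliary decaying levels and oscillators \cite{Reiter}. Time-dependent circuits
can use non-unital noise as a refrigerator and sustain long computations
\cite{BenOr,Shtanko}. Simultaneous resetting of the whole system
\cite{Magoni,Kulkarni} is also a different process from the one considered here.

In this work we keep the master equation of \cite{Hartmann,Altintas}, with all
qubits equally noisy, and choose only the static Hamiltonian. We obtain
Heisenberg scaling with two-body interactions, for any ratio $r/\gamma$ and
indeed for any non-unital channel. We then show that the Ising interaction of
\cite{Altintas}, supplemented by local fields, already gives an unbounded QFI
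per particle. Finally, we bound the coupling strength that Heisenberg scaling
requires. The constructions draw on three known ideas: stabilization by a static
Hamiltonian under fixed dissipation \cite{Sauer}, squeezing by a nondemolition
measurement \cite{Kuzmich}, and mediator qubits treated by a Schrieffer--Wolff
transformation \cite{Oliveira,Bravyi}. All estimates are derived below.

\section{QFI of an $N$-qubit open noisy system in a steady state}
Let $X_j,Y_j,Z_j$ be the Pauli matrices of qubit $j$. For a set $S$ of qubits
write $X_S=\sum_{j\in S}X_j$, and likewise $Y_S$ and $Z_S$. A phase $\phi$ is
imprinted on $\rho$ by $e^{-i\phi J_{\vec n}}$, where
$J_{\vec n}=\frac12\sum_j\vec n\cdot\vec\sigma_j$ and $|\vec n|=1$. With $N_m$
repetitions the Cram\'er--Rao bound is $\Delta\phi\ge1/\sqrt{N_mF}$, where
\begin{equation}
F(\rho,J_{\vec n})=2\sum_{p_k+p_l>0}\frac{(p_k-p_l)^2}{p_k+p_l}
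|\langle k|J_{\vec n}|l\rangle|^2,\qquad
\overline F_{max}=\frac1N\max_{\vec n}F(\rho,J_{\vec n}),
\end{equation}
and $\rho=\sum_kp_k|k\rangle\langle k|$. Equivalently \cite{Braunstein},
$F=\tr\rho L^2$, where the Hermitian operator $L$ satisfies
\begin{equation}\label{sld}
\tfrac12\tr\rho\{L,B\}=\tr\big(\rho\,i[J_{\vec n},B]\big)\quad\text{for all }B.
\end{equation}
By the Cauchy--Schwarz inequality, every Hermitian $Q$ gives
\begin{equation}\label{witness}
F(\rho,J_{\vec n})\ge\frac{\big(\tr\rho\,i[J_{\vec n},Q]\big)^2}{\tr\rho Q^2}.
\end{equation}

The master equation is
\begin{equation}\label{master}
\dot\rho=\LL\rho=-i[H,\rho]+\D\rho,\qquad \D=\sum_{j=1}^ND_j,
\end{equation}
where each $D_j$ is a copy of a fixed single-qubit Lindblad generator $D$.
We call $D$ \textit{non-unital} if $D(1)\ne0$. Dephasing with reset corresponds to
\begin{equation}\label{reset}
D_j\rho=\frac\gamma2(Z_j\rho Z_j-\rho)
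+r\big(|+\rangle_j\langle+|\otimes\tr_j\rho-\rho\big),\qquad r>0,\ \gamma\ge0.
\end{equation}
Here $D(1)=rX$. With $\Gamma=r+\gamma$, the adjoint acts as
$D^\dagger X=r-\Gamma X$, $D^\dagger Y=-\Gamma Y$ and $D^\dagger Z=-rZ$.

For (\ref{reset}) the steady state is unique, whatever $H$ is. The support of a
steady state is invariant under the jump operators $|+\rangle_j\langle\pm|$, so
it contains $|+\rangle^{\otimes N}$. If there were two steady states, the
positive and negative parts of their difference would be stationary and would
have orthogonal supports, which is impossible.

\begin{theorem}\label{main}
Let $D$ be non-unital, for example (\ref{reset}). There are $c>0$ and $N_0$,
depending only on $D$, with the following property. For each $N\ge N_0$ there is
a time-independent Hamiltonian, made of one- and two-qubit terms with
coefficients $O(N^5)$, such that every steady state of (\ref{master}) satisfies
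\[
\overline F_{max}\ge cN .
\]
\end{theorem}

The hypothesis is necessary. If $D$ is unital, the maximally mixed state is
stationary for every $H$, and its QFI is zero. The theorem covers amplitude
damping, and it covers any unital channel, such as depolarization, combined with
an arbitrarily slow reset. We prove it in six steps.

\paragraph{Step 1: the noise and the Hamiltonian}
Write $D^\dagger\sigma_\alpha=b_\alpha-\sum_\beta\Gamma_{\alpha\beta}\sigma_\beta$.
Non-unitality means $\vec b\ne0$. Take the $x$ axis along $\vec b$, and choose
the $y,z$ axes to diagonalize the symmetric part of $(\Gamma_{\alpha\beta})$ in
the perpendicular plane. A uniform local field changes the antisymmetric part
arbitrarily. We add such a field to the Hamiltonian and count it as part of $D$,
choosing it so that
\begin{equation}\label{normal}
D^\dagger X=b-\Gamma_xX-uY-vZ,\qquad D^\dagger Y=-\Gamma_yY,\qquad
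D^\dagger Z=-\Gamma_zZ,
\end{equation}
with $b>0$. For (\ref{reset}) no field is needed and $u=v=0$.

The length of a unit Bloch vector cannot increase. Adding this condition for the
two vectors $(t,0,\pm\sqrt{1-t^2})$ gives
$bt\le\Gamma_xt^2+\Gamma_z(1-t^2)$ for $0\le t\le1$. Hence $\Gamma_x\ge b$ and
$\Gamma_z>0$, and in the same way $\Gamma_y>0$. Put $\mu=b/\Gamma_x\in(0,1]$.

Divide the qubits into a set $S$ of $n=2\lfloor N/4\rfloor$ \textit{sensors},
two \textit{mediators} $p,q$, and a set $P$ of $m=N-n-2$ \textit{pointers}
labelled $a=1,\dots,m$. With $M=Z_S$, take
\begin{equation}\label{H}
H=\Lambda\big[X_p-X_q+\theta M(Z_p-Z_q)\big]
+\sum_{a=1}^m\omega_a\,\vec\sigma_p\cdot\vec\sigma_a,
\end{equation}
where, in any fixed unit of time,
\[
\theta=\varepsilon/\sqrt N,\qquad \omega_a=a\omega,\qquad \omega=\ln^2N,
\qquad\Lambda=N^5 .
\]
The constant $\varepsilon\in(0,1]$ is fixed at the end.

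The idea is as follows. Mediator $p$ aligns with the field $(1,0,\theta M)$ and
passes its direction, but not its magnitude, to the pointers. The pointers thus
record $M$ without an $M$-dependent energy that would dephase the sensors.
Mediator $q$ cancels the $M$-dependent energy of $p$ whenever the two are
parallel. Each jump of $M$ disturbs the pointers collectively, but their
distinct frequencies prevent these disturbances from adding up.

Below, $C$ denotes constants depending only on $D$. The symbol $o(1)$ refers to
$N\to\infty$ at fixed $\varepsilon$, uniformly in the qubit labels and in the
steady state $\rho$.

\paragraph{Step 2: change of frame}
Let $R=P\cup\{p,q\}$, $\psi(x)=\arctan\theta x$, $E(x)=\sqrt{1+\theta^2x^2}$ and
\[
W=\exp\big(i\psi(M)Y_R/2\big).
\]
For $j\in R$ we have $WX_jW^\dagger=(X_j+\theta MZ_j)/E(M)$. The exchange terms
in (\ref{H}) commute with $W$. Put $\tau_j=(Y_j+iZ_j)/2$, so that
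$[X_j,\tau_j]=2\tau_j$. Then $W^\dagger HW=K_0+V_0+V_1$, where
\begin{gather*}
K_0=\Lambda E(M)(X_p-X_q),\qquad V_0=X_p\sum_a\omega_aX_a,\\
V_1=2\sum_a\omega_a(\tau_p\tau_a^\dagger+\tau_p^\dagger\tau_a).
\end{gather*}
The anti-Hermitian operator
\[
T=\frac1{\Lambda E(M)}\sum_a\omega_a(\tau_p\tau_a^\dagger-\tau_p^\dagger\tau_a)
\]
satisfies $[K_0,T]=V_1$ and $\|T\|\le C\omega N^{-3}$. Since
$e^TK_0e^{-T}=K_0-\int_0^1e^{sT}V_1e^{-sT}ds$, the operator $K=K_0+V_0$ obeys
\[
\|e^TW^\dagger HWe^{-T}-K\|\le C\|T\|\sum_a\omega_a\le C\omega^2/N .
\]

Define the states $\tilde\rho=e^TW^\dagger\rho We^{-T}$ and
$\rho'=W\tilde\rho W^\dagger$, and write $\av B=\tr\tilde\rho B$. Then
$\|\rho'-\rho\|_1\le2\|T\|$. Apply $\tr(\rho\,\LL^\dagger O)=0$ to
$O=We^{-T}Be^TW^\dagger$ and use $\|\D^\dagger\|\le CN$. For every $B$ this gives
\begin{equation}\label{stat}
\big|\av{i[K,B]}+\tr\rho'\D^\dagger(WBW^\dagger)\big|\le\eta\|B\|,
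\qquad\eta=C\omega^2/N=o(1).
\end{equation}
In particular, since $\|V_0\|\le N^2\omega$,
\begin{equation}\label{crude}
|\av{[K_0,B]}|\le CN^2\omega\|B\|.
\end{equation}

The operator $M$ commutes with $H$, $W$ and $T$, and
$\D^\dagger M^2=-2\Gamma_z(M^2-n)$. Therefore $M^2$ has mean $n$ in each of
$\rho$, $\rho'$ and $\tilde\rho$. The operator $Y_R^2$ has the same mean in
$\rho'$ and $\tilde\rho$. We set $\kappa=1+\av{Y_R^2}/N$.

\paragraph{Step 3: the noise in the new frame}
The change of frame has little effect on the equations for local observables.

\begin{lemma}\label{local}
If $B$ acts on at most three qubits, at most one of which is a sensor, then
\begin{align}
|\tr\rho'B-\av B|&\le C\varepsilon\kappa\|B\|,\label{loc1}\\
|\av{i[K,B]+\D^\dagger B}|&\le(C\varepsilon\kappa+\eta)\|B\|.\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Regard $B$ as acting on one sensor $j$ and a set $I\subset R$ with $|I|\le3$.
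By linearity it suffices to treat a matrix unit in the product eigenbasis of
$Z_j$ and the $Y_a$, $a\in I$. Let $(s,y)$ be the eigenvalues of $(Z_j,Y_I)$ on
its ket and $(s',y')$ those on its bra. Put $x=M-Z_j$ and $\xi=Y_R-Y_I$. These
operators commute and act outside the support of $B$. Then
$WBW^\dagger=Bf(x,\xi)$, with
\[
f(x,\xi)=\exp\Big(\frac i2\big[(y+\xi)\psi(x+s)-(y'+\xi)\psi(x+s')\big]\Big).
\]
We have $|\psi(x)|\le\theta|x|$ and $|\psi^{(k)}|\le C\theta^k$ for $k=1,2,3$.
It follows that
\begin{gather*}
|f-1|\le C\theta(1+|x|+|\xi|),\\
|\partial_x^kf|\le C\theta^k(1+\theta|\xi|)^k,\qquad
|\partial_\xi^kf|\le\theta^k\qquad(k=1,2).
\end{gather*}
By (\ref{normal}), $\D^\dagger$ acts on $f$ as a classical process that flips
each sensor $Z$ at rate $\Gamma_z/2$ and each $Y$ in $R$ at rate $\Gamma_y/2$.
Taylor's formula gives
\[
|\D^\dagger f+\Gamma_zx\,\partial_xf+\Gamma_y\xi\,\partial_\xi f|
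\le CN\theta^2(1+\theta|\xi|)^2 .
\]
Now $\tr\rho'x^2\le CN$, $\tr\rho'\xi^2\le CN\kappa$ and
$N\theta^2=\varepsilon^2$. Hence
\[
\tr\rho'|f-1|+\tr\rho'|\D^\dagger f|\le C\varepsilon\kappa .
\]
If $B'$ acts on $\{j\}\cup I$ and $g$ is a function of $x$ and $\xi$, then
$|\tr\rho'B'g|\le\|B'\|\tr\rho'|g|$. Since $\av B=\tr\rho'Bf$, this proves
(\ref{loc1}). The supports of $B$ and $f$ are disjoint, so
$\D^\dagger(Bf)=(\D^\dagger B)f+B\,\D^\dagger f$. Therefore
\[
|\tr\rho'\D^\dagger(WBW^\dagger)-\tr\rho'\D^\dagger B|\le C\varepsilon\kappa .
\]
Applying (\ref{loc1}) to $\D^\dagger B$ and using (\ref{stat}) gives (\ref{loc2}).
\end{proof}

\paragraph{Step 4: the pointers}
For distinct pointers $a,a'$,
\[
[K,X_p\tau_a\tau_{a'}^\dagger]=2\omega(a-a')\,\tau_a\tau_{a'}^\dagger .
\]
Thus (\ref{loc2}) gives
$|\av{\tau_a\tau_{a'}^\dagger}|\le C\kappa/(\omega|a-a'|)$, and
\[
\av{Y_P^2+Z_P^2}=2m+4\sum_{a\ne a'}\av{\tau_a\tau_{a'}^\dagger}
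\le2m+\frac{C\kappa N}{\ln N}.
\]
Since $Y_R^2\le2Y_P^2+8$, this implies $\kappa\le C+C\kappa/\ln N$. For large
$N$ we conclude that
\begin{equation}\label{var}
\kappa\le C,\qquad \av{Z_P^2}\le2m+o(N).
\end{equation}

From now on, $\approx$ means equality up to $C\varepsilon+o(1)$. By
(\ref{loc2}), $\av{\D^\dagger B}\approx0$ for each bounded $B$ as in
Lemma~\ref{local} that commutes with $K$.

Let $\hat X=X-\mu$, so that $D^\dagger\hat X=-\Gamma_x\hat X-uY-vZ$. The identity
$[K,X_p\tau_a\hat X_{a'}]=2\omega_a\tau_a\hat X_{a'}$ and (\ref{loc2}) show that
$\av{Y_a\hat X_{a'}}$ and $\av{Z_a\hat X_{a'}}$ are $o(1)$. Taking
$B=\hat X_a\hat X_{a'}$ then gives $\av{\hat X_a\hat X_{a'}}\approx0$, and hence
\begin{equation}\label{conc}
\av{(X_P/m-\mu)^2}\approx0 .
\end{equation}

\paragraph{Step 5: the sensors stay polarized}
For $s=\pm1$ let $\Pi_s=(1+sX_p)(1+sX_q)/4$, and let $\Pi=\Pi_++\Pi_-$. The
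operator $K_0$ vanishes on the range of $\Pi$. On the range of $1-\Pi$ it equals
$2\Lambda E(M)X_p$, whose inverse has norm at most $1/(2\Lambda)$. Two kinds of
expectation values are therefore negligible.

First, if $B=(1-\Pi)B\Pi$, then $B=[K_0,K_0^{-1}B]$. By (\ref{crude}),
$\av B=o(1)\|B\|$, and the same holds for $B^\dagger$. Every operator that
anticommutes with $X_pX_q$ is a sum of two such blocks. Hence
\begin{equation}\label{flip}
\av B=o(1)\|B\|\quad\text{if }BX_pX_q=-X_pX_qB .
\end{equation}

Second, let $j$ be a sensor, $x=M-Z_j$ and $B=(X_j+iY_j)(1-\Pi)$. Then
\[
[K_0,B]=2\Lambda X_p\,[E(x+1)-E(x-1)]\,B .
\]
Since $n$ is even, $x$ is odd. Since $E$ is even and convex, the difference in
square brackets has modulus at least $E(2)-E(0)\ge\theta^2$. The prefactor of
$B$ commutes with $K_0$, so we may divide by it and apply (\ref{crude}). This
gives $|\av B|\le CN^2\omega/(\Lambda\theta^2)$, and therefore
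\begin{equation}\label{anti}
\av{X_j(1-\Pi)}=o(1),\qquad\av{Y_j(1-\Pi)}=o(1).
\end{equation}

The operators $\hat X_p$, $\hat X_q$ and $\hat X_p\hat X_q$ commute with $K$.
In their equations the terms containing $u$ and $v$ are covered by (\ref{flip}).
All three expectation values are thus $\approx0$, and
\[
\av{\Pi_s}\approx(1+s\mu)^2/4 .
\]
From (\ref{normal}),
\[
\D^\dagger\Pi_s=-(\Gamma_x-sb)\Pi_s+\tfrac12(\Gamma_x+sb)(1-\Pi)+B_s,
\]
where $B_s$ is bounded, acts on the mediators and anticommutes with $X_pX_q$.
Both $Y_j\Pi_s$ and $X_j\Pi_s$ commute with $K$. Using (\ref{flip}) and
(\ref{anti}) in their equations, we obtain
\begin{align*}
(\Gamma_y+\Gamma_x-sb)\av{Y_j\Pi_s}&\approx0,\\
(2\Gamma_x-sb)\av{X_j\Pi_s}&\approx b\av{\Pi_s}-u\av{Y_j\Pi_s}-v\av{Z_j\Pi_s}.
\end{align*}
The coefficients on the left are positive, so $\av{Y_j\Pi_s}\approx0$. On
averaging over $j$ the last term drops out, because $|\av{M\Pi_s}|\le\sqrt n$.
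Summing over $s$ and using (\ref{anti}) once more gives
\begin{equation}\label{pol}
\frac{\av{X_S}}n\approx\frac\mu4\sum_{s=\pm1}\frac{(1+s\mu)^2}{2-s\mu}
=\frac{\mu(1+2\mu^2)}{4-\mu^2}=:\nu>0 .
\end{equation}

\paragraph{Step 6: the QFI}
We apply (\ref{witness}) to $J_y$ and
\[
Q=WZ_PW^\dagger=\cos\psi(M)\,Z_P-\sin\psi(M)\,X_P .
\]
By (\ref{var}), $\tr\rho Q^2\le\av{Z_P^2}+2\|T\|m^2\le3m$ for large $N$.

In $i[J_y,Q]$ the mediators contribute nothing, and the pointers contribute
$-WX_PW^\dagger$, which has norm $m$. For a sensor $j$ and any function $h$,
\[
i[Y_j/2,h(M)]=-X_j\,\frac{h(x+1)-h(x-1)}2,\qquad x=M-Z_j .
\]
This difference quotient equals $\theta$ for $h=\sin\psi$ and $0$ for
$h=\cos\psi$, in both cases up to $C\theta^2(|x|+1)$. As
$\tr\rho|x|\le\sqrt N$ and $\theta n\to\infty$, we get
\[
\frac{\tr\rho\,i[J_y,Q]}{\theta nm}\approx\frac{\tr\rho X_SX_P}{nm}
\approx\frac{\av{X_SX_P}}{nm}.
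\]
The second step uses $\|\rho-\rho'\|_1=o(1)$ and (\ref{loc1}). By (\ref{conc}),
(\ref{pol}) and the Cauchy--Schwarz inequality, the last quantity is at least
$\mu\nu-C\sqrt\varepsilon-o(1)$.

Now fix $\varepsilon$ so small that the total error is at most $\mu\nu/2+o(1)$.
Since $n^2m/N^3\to1/8$, inequality (\ref{witness}) gives
\[
F(\rho,J_y)\ge\frac{\theta^2n^2m}3\Big(\frac{\mu\nu}2-o(1)\Big)^2
\ge\frac{\varepsilon^2\mu^2\nu^2}{100}\,N^2
\]
for large $N$. This proves Theorem~\ref{main}.\qed

\medskip
The proof also supplies a measurement with Heisenberg-scaling sensitivity. To
measure $Q$, one reads the sensors along $z$ and then reads every pointer along
a common axis determined by the outcome $M$. As in \cite{Altintas}, the phase is
imprinted on the prepared steady state by a noiseless rotation. The known limits
for noise during the encoding \cite{Escher} therefore do not apply.

We next return to the Ising interaction. The pair couplings can now be much
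weaker than the reset rate.

\begin{theorem}\label{ising}
For the noise (\ref{reset}) there is $c=c(r,\gamma)>0$ with the following
property. For all large $N$ there is a Hamiltonian
$\sum_{j<k}g_{jk}Z_jZ_k+\sum_jh_jZ_j$, with $|g_{jk}|\le r/\sqrt N$ and
$|h_j|\le rN^{1/5}$, whose steady state has $\overline F_{max}\ge cN^{1/5}$.
\end{theorem}

\begin{proof}
Here constants depend on $r$ and $\gamma$. Put $\ell=\lfloor N/8\rfloor$,
$\Omega=rN^{1/5}$ and $g=r/(2\sqrt N)$. Take a set $P$ of $m=4\ell-3$ pointers,
labelled by $|a|\le2\ell-2$. The remaining $n\ge N/2$ qubits form the sensor set
$S$, and $M=Z_S$. Let
\[
H=\frac12\sum_a(\omega_a+gM)Z_a,\qquad\omega_a=a\Omega/\ell .
\]

The blocks $\rho_z=\langle z|\rho|z\rangle$, where $z$ runs over the $Z$
configurations of the sensors, obey a closed equation. In it each sensor flips
at rate $r/2$, and the pointers evolve independently in the fields
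$\omega_a+gM(z)$. The stationary blocks are therefore averages of product states
over the history of $n$ independent stationary telegraph processes. For their
sum $M(t)$,
\[
\mathbb EM^2=n,\qquad\mathbb EM^4\le3n^2,\qquad
\mathbb E[M(0)-M(-t)]^2\le2nrt .
\]
Given the history, the mean $c_a$ of $X_a+iY_a$ solves
$\dot c_a=[i(\omega_a+gM)-\Gamma]c_a+r$. At time zero,
\[
c_a=r\int_0^\infty e^{-\Gamma t+i\omega_at+i\Phi(t)}dt,\qquad
\Phi(t)=g\int_0^tM(-s)\,ds .
\]

To extract the recent history we use the Jackson kernel
\[
k(t)=\left[\frac{\sin(\Omega t/2)}{\ell\sin(\Omega t/2\ell)}\right]^4
=\sum_aw_ae^{i\omega_at}.
\]
The weights are a convolution of four uniform distributions on $\ell$ points,
so $\sum_aw_a^2\le1/\ell$. The kernel satisfies $0\le k\le1$ everywhere,
$k\ge(2/\pi)^4$ for $0\le t\le\pi/\Omega$, and $k\le(\pi/\Omega t)^4$ for
$0<t\le\pi\ell/\Omega$. Since $\ell/\Omega$ is of order $N^{4/5}$, the integrals
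\[
I_\beta=\int_0^\infty k(t)e^{-\Gamma t}t^\beta dt,\qquad\beta=1,\tfrac32,2,
\]
lie between positive constant multiples of $\Omega^{-1-\beta}$.

Take $Q=M-(rgI_1)^{-1}\sum_aw_aY_a$. Given the history, its variance is at most
$(rgI_1)^{-2}/\ell\le C\Omega^4$, and its mean is
\[
\frac1{gI_1}\int_0^\infty k(t)e^{-\Gamma t}\big[gtM(0)-\sin\Phi(t)\big]dt .
\]
The moments of $M$ and the inequality $|\sin\Phi-\Phi|\le\Phi^2/2$ bound the
root mean square of the bracket by $C(t^{3/2}+t^2)$. By Minkowski's inequality,
the conditional mean has root mean square at most $C\sqrt{N/\Omega}$. Hence
\[
\tr\rho Q^2\le C(\Omega^4+N/\Omega)\le CN^{4/5}.
\]

Finally, $i[J_y,Q]=-X_S$. For a sensor $j$ we have
$\LL^\dagger X_j=r-\Gamma X_j-gZ_PY_j$, and $\tr\rho Z_P^2=m$ in the steady
state. So $\tr\rho X_j\ge(r-g\sqrt m)/\Gamma\ge r/(2\Gamma)$. Inequality
(\ref{witness}) now gives $F(\rho,J_y)\ge cN^{6/5}$.
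\end{proof}

The couplings in Theorem~\ref{main} grow with $N$. The next result shows that a
total strength growing faster than $N$ cannot be avoided. Its proof expresses
the rotation generator through the jump operators, as is done in bounds for
noisy metrology \cite{Demkowicz,Zhou}.

\begin{theorem}\label{upper}
For the noise (\ref{reset}), any Hamiltonian $H$ and any direction $\vec n$,
the steady state satisfies
\[
F(\rho,J_{\vec n})\le\max\left\{16\Big(1+\frac\gamma r\Big)N,\;
4\Big(\frac{N\,\|[H,J_{\vec n}]\|}r\Big)^{2/3}\right\}.
\]
\end{theorem}

\begin{proof}
In this proof $\av B=\tr\rho B$, $J=J_{\vec n}$, $\delta=i[J,\cdot\,]$ and
$\lambda=\|\delta H\|$. The jump operators $A_k$ are
$\sqrt r|+\rangle_j\langle\pm|$ and $\sqrt{\gamma/2}\,Z_j$, and
$\sum_kA_k^\dagger A_k$ is a multiple of the identity. With $L$ as in
(\ref{sld}), put
\[
\mathcal E=\sum_k\av{[L,A_k]^\dagger[L,A_k]},\qquad t=\sqrt{N\mathcal E/r}.
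\]
Let $\mathcal E_j$ be the part of $\mathcal E$ coming from the two reset
operators of qubit $j$.

A traceless Hermitian operator $B_j$ on qubit $j$ equals
$|+\rangle\langle\chi|+|\chi\rangle\langle+|$ plus a multiple of the identity,
for a vector $\chi$ with $\|\chi\|=\|B_j\|$. The Cauchy--Schwarz inequality gives
$|\av{[B_j,L]}|\le2\|B_j\|\sqrt{\mathcal E_j/r}$. Summing over $j$, we find
\begin{equation}\label{onebody}
F=\av{\delta L}\le t,\qquad|\av{[\D^\dagger J,L]}|\le\Gamma t .
\end{equation}

Next,
$\LL^\dagger(L^2)=\{L,\LL^\dagger L\}+\sum_k[L,A_k]^\dagger[L,A_k]$.
Stationarity and (\ref{sld}) therefore give
\[
\mathcal E=-2\av{\delta\LL^\dagger L}
=-2\av{\delta\LL^\dagger L-\LL^\dagger\delta L}.
\]
Because $\delta$ is a derivation and
$\sum_k(\delta A_k)^\dagger A_k=-i\D^\dagger J$,
\[
\delta\LL^\dagger L-\LL^\dagger\delta L=i[\delta H,L]-i[\D^\dagger J,L]
+\sum_k\big((\delta A_k)^\dagger[L,A_k]+\text{h.c.}\big).
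\]
By (\ref{onebody}), the expectation values of the first two terms have modulus
at most $2\lambda\sqrt t$ and $\Gamma t$. Since $\|\delta A_k\|\le\|A_k\|$, that
of the sum has modulus at most $2\sqrt{N(2r+\gamma/2)\mathcal E}\le3\Gamma t$.
Thus
\[
rt^2/N\le4\lambda\sqrt t+8\Gamma t .
\]
One of the two terms on the right is at least half of the left side. So either
$t\le16\Gamma N/r$ or $t\le4(N\lambda/r)^{2/3}$, and $F\le t$ completes the proof.
\end{proof}

If $H$ is a sum of one- and two-qubit terms whose norms add up to $\mathcal J$,
then $\|[H,J_{\vec n}]\|\le2\mathcal J$. Heisenberg scaling therefore requires
$\mathcal J$ to be at least of order $rN^2$. Extensive Hamiltonians, with
$\mathcal J=O(N)$, have $\overline F_{max}=O(N^{1/3})$.

\section{Conclusion}
Independent reset and dephasing of every qubit do not restrict the steady state
to a small gain over shot noise. A static two-body Hamiltonian can give
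$\overline F_{max}\ge cN$, which matches the general bound
$\overline F_{max}\le N$ up to a constant factor and certifies entanglement
among at least $cN$ qubits. There is no threshold in $r/\gamma$. A single-qubit
noise permits this guarantee exactly when it is non-unital, which answers the
questions of \cite{Altintas} about more qubits and other channels at the level
of scaling. Ising couplings with longitudinal fields already exceed every
constant bound, including the value $2$ of the uniform model in \cite{Paz}.

These results concern large $N$, and we have not optimized the constants. The
Hamiltonian (\ref{H}) is long-ranged and needs accurately matched couplings of
the two mediators. Its total strength is $O(N^{11/2})$, whereas
Theorem~\ref{upper} requires only order $N^2$. Further work could close this
gap, decide whether the exponent $1/5$ is optimal for Ising interactions, and
determine what short-range couplings can achieve.

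\end{document}
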